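\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\trial}{{}^3\!D_4(q)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{athm}{Theorem A}
\newtheorem*{bthm}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[A short proof of the iBAW condition]
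{A short proof of the inductive blockwise Alperin weight condition
for $G_2(q)$ and $\trial$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schulte's theorem that $G_2(q)$, $q\geqslant5$,
and $\trial$ satisfy the inductive blockwise Alperin weight condition at
every prime. Both families are treated at once, without decomposition
matrices and without calculations in Steinberg generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\ell$ a prime. A \emph{weight} of $G$
consists of an $\ell$-subgroup $R$ and a character
$\varphi\in\Irr(N_G(R)/R)$ of defect zero. It is a \emph{$B$-weight} if
the block of $N_G(R)$ containing $\varphi$ induces to the block $B$ of
$G$. Write $\cW(B)$ for the set of $G$-classes of $B$-weights.

\begin{conj}[Alperin \cite{Al}]
Every block $B$ of $G$ satisfies $|\IBr(B)|=|\cW(B)|$.
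\end{conj}

Building on work of Navarro--Tiep \cite{NT}, Sp\"ath \cite{Sp} reduced
this to a stronger statement on simple groups, the \emph{inductive
blockwise Alperin weight} (iBAW) \emph{condition}, which also involves
automorphisms. It holds in defining characteristic \cite{Sp} and for
blocks with cyclic defect groups \cite{KS1,KS2}. For other groups of Lie
type see, for example, \cite{Ma,AHL,FMZ}. A recent preprint \cite{OAI}
announces the numerical conjecture for all finite groups. Its theorem
does not involve automorphisms, and we do not use it.

We give a new proof of the following two theorems of Schulte \cite{Sch}.

\begin{athm}
For each prime power $q\geqslant5$, the group $G_2(q)$ satisfies the iBAW
condition at all primes dividing its order.
\end{athm}

\begin{bthm}
For each prime power $q$, the group $\trial$ satisfies the iBAW condition
at all primes dividing its order.
\end{bthm}

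Like Schulte, we quote the cases of defining characteristic and cyclic
defect, and we start from An's determination of the weights
\cite{An1,An2}, which gives $|\IBr(B)|=|\cW(B)|$. The problem is then to
compare the actions of the automorphisms on the two sets. For
$\ell\in\{2,3\}$, Schulte does this with decomposition matrices
\cite{Diss}, explicit calculations in $G_2(q)$, and a restriction of
weights from $\trial$ to $G_2(q)$. For $\ell\geqslant5$ she quotes a
theorem of Cabanes--Sp\"ath \cite{CS}. We replace all of this by three
observations.
\begin{enumerate}[(1)]
\item Centralizers of non-trivial semisimple elements are of type $A$.
So the action on Brauer characters can be read off from the series
$\cE(G,\ell')$, even at bad primes.
\item A character of a torus has a canonical extension to its inertia
group. This settles the abelian defect case for all primes together.
\item The remaining weights are controlled by $\Out(R)$ when $\ell=3$,
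and by two commuting subgroups $\SL_2$ when $\ell=2$.
\end{enumerate}
The spanning argument in (1) is adapted from Geck--Hiss \cite{GH}.
Invariant extensions as in (2) are also the tool in \cite{CS}; ours come
directly from Deligne--Lusztig \cite{DL}. The $2$-subgroups used in (3)
appear, for $G_2(q)$ and in terms of generators, in \cite{Sch}. No result
proved in \cite{Sch}, \cite{Diss} or \cite{CS} is used.

\section{Preliminaries}

\subsection{General Notation}

Our notation for characters and blocks is that of \cite{Na}. The
principal block is $B_0$, and $\chi^\circ$ is the restriction of $\chi$
to $\ell$-regular elements. Stabilizers are indicated by subscripts. For
$R\leqslant G$ we put
$\Out_G(R)=N_G(R)/RC_G(R)\leqslant\Out(R)$. Note that a permutation $a$
of a finite set $X$ is a transposition if and only if $(a-1)\CC X$ is
one-dimensional.

\begin{lem}\label{lem:clifford}
Let $K\trianglelefteq N$ and $\theta\in\Irr(K)$. Suppose that
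$a\in\Aut(N)$ stabilizes $K$, $\theta$ and an extension $\hat\theta$ of
$\theta$ to $N_\theta$. Then $\eta\mapsto(\hat\theta\eta)^N$ is an
$a$-equivariant bijection $\Irr(N_\theta/K)\to\Irr(N\mid\theta)$.
\end{lem}

\begin{proof}
Combine Gallagher's theorem with the Clifford correspondence
\cite[6.17, 6.11]{Is}.
\end{proof}

\subsection{Weights and the Inductive Condition}

Let $B$ have defect group $D$. The characters of the $B$-weights
$(D,\varphi)$ are those characters of the Brauer correspondent of $B$ in
$N_G(D)$ that are trivial on $D$. So for any normal subgroup $K$ of
$N_G(D)$ with $D\leqslant K\leqslant DC_G(D)$, they lie over a single
orbit of characters of $K/D$, all of defect zero. If $D$ is abelian,
every $B$-weight is conjugate to one of this form. See \cite[\S1]{AF} and
\cite[Ch.~9]{Na}.

For the groups considered here, the inductive condition takes the
following form; see \cite[Lemma~6.1]{Sp} and
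\cite[Def.~3.2, Lemma~3.3]{KS1}.

\begin{defi}\label{def:ibaw}
Let $G$ be non-abelian simple, with trivial Schur multiplier and cyclic
$\Out(G)$. The \emph{iBAW condition} holds for a block $B$ if there is an
$\Aut(G)_B$-equivariant bijection $\IBr(B)\to\cW(B)$. It holds for $G$
and $\ell$ if it holds for all $\ell$-blocks of $G$.
\end{defi}

The partition of $\IBr(B)$ in the original formulation is recovered by
sorting the weights according to their first components.

\section{The Groups $G_2(q)$ and $\trial$}

From now on $q=p^f$, and $G$ is either $G_2(q)$ with $q\geqslant5$, or
$\trial$. Put $e=1$ in the first case and $e=3$ in the second. The group
$G$ is simple with trivial Schur multiplier. We write $G=\bG^F$ with
$\bG$ simple of \emph{adjoint} type, and let $\bG^*$ be the dual group.
The prime $\ell$ differs from $p$ until the final proof.

\subsection{Maximal Tori and Centralizers}\label{ssec:tori}

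The following facts are taken from \cite{Ch,En,DeM}. Let $\bT$ be an
$F$-stable maximal torus with Weyl group $W$, and put $T=\bT^F$. Then
$N_G(\bT)/T=W^F$ contains $-1$. If $T$ is not cyclic, one of the
following holds.
\begin{enumerate}[(T1)]
\item $T\cong C_{q^e\mp1}\times C_{q\mp1}$, and $W^F\cong D_{12}$ is
dihedral of order $12$. Here $F$ acts on the character group of $\bT$ as
$\pm q\tau$, where $\tau$ has order $e$ and preserves a base of the
root system.
\item $e=3$, $T\cong C_{q^2\pm q+1}\times C_{q^2\pm q+1}$, and
$W^F\cong\SL_2(3)$.
\end{enumerate}
We also need the centralizers of subgroups of tori.
\begin{enumerate}
\item[(C)] Let $\bM$ be the connected centralizer, in $\bG$ or $\bG^*$,
of a non-trivial subgroup of a finite maximal torus. If $\bM$ is not a
torus, then $Z(\bM)^F$ is cyclic and $\bM^F$ has type
\[
A_1(q),\quad A_1(q^e),\quad A_2(q),\quad {}^2\!A_2(q)\quad\text{or}\quad
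A_1(q)A_1(q^e).
\]
In the last case $|Z(\bM)^F|=2$.
\end{enumerate}
For odd $q$ there is a single class of involutions.

\subsection{Automorphisms}

The group $\Out(G)$ is cyclic \cite[Thm.~2.5.12]{GLS}. It is generated by
the field automorphism $F_p$, unless $G=G_2(3^f)$. In that case it is
generated by the graph automorphism $\Gamma$, which interchanges long and
short roots and satisfies $\Gamma^2=F_p$. We call an automorphism
\emph{standard} if it lies in $\langle\Inn(G),F_p\rangle$, and
\emph{exceptional} otherwise.

We view automorphisms of $G$ as bijective endomorphisms of $\bG$
commuting with $F$. They permute the pairs $(\bT,\theta)$, where
$\theta\in\Irr(T)$, and the Deligne--Lusztig characters $R_\bT(\theta)$
in the same way.

\begin{lem}\label{lem:auto}
A standard automorphism fixes each $G$-class of $F$-stable maximal tori.
If it stabilizes $\bT$, it induces an inner automorphism of $W^F$. An
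exceptional automorphism interchanges the two classes of tori labelled by
reflections, and fixes the other classes.
\end{lem}

\begin{proof}
The classes of tori are labelled by the $F$-classes in the Weyl group of
the reference torus. Now $F_p$ acts on the character group of that torus
as multiplication by $p$, hence trivially on the Weyl group, while
$\Gamma$ swaps the simple reflections. This gives the statements on
classes. If a standard automorphism $a$ stabilizes $\bT$, then
conjugating $\bT$ to the reference torus shows that $a$ acts on its
character group as $p^kw$ with $w\in W$. Since $a$ commutes with $F$, we
have $w\in W^F$.
\end{proof}

\subsection{Blocks and Weights}

For a semisimple element $s\in\bG^{*F}$, let $\cE(G,s)$ be its Lusztig
series. Let $\cE(G,\ell')$ be the union of the series of
$\ell'$-elements. It consists of the constituents of the $R_\bT(\theta)$
with $\theta$ of $\ell'$-order, and so is $\Aut(G)$-stable. By
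Brou\'e--Michel \cite[Thm.~2.2]{BM}, for each block $B$ the set
$\Irr(B)\cap\cE(G,\ell')$ lies in a single series $\cE(G,s)$. We then say
that $B$ \emph{belongs to} $s$.

The next theorem collects what we use about blocks and weights. None of
it concerns automorphisms. The defect groups were found in
\cite{Sh,HS3,HS2,DeM}. The rest is due to An \cite{An1,An2}; for the
lists see (3A), (3C), (3H), (3I) of \cite{An1} and (1A), (3B), (3C), (3G)
of \cite{An2}, together with their proofs.

\begin{thm}\label{thm:an}
Let $B$ be an $\ell$-block of $G$ with a non-cyclic defect group $D$.
\begin{enumerate}[\rm(i)]
\item $|\IBr(B)|=|\cW(B)|$.
\item If $D$ is abelian, then $D=O_\ell(T)$ for a maximal torus $T$. If
$\ell\geqslant5$, then $D$ is an abelian Sylow subgroup of $G$ and
$C_G(D)=T$.
\item If $\ell=2$, $D$ is non-abelian and $B\ne B_0$, then non-conjugate
$B$-weights have non-isomorphic first components.
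\item If $\ell=2$ and $B=B_0$, there are seven classes of $B$-weights
$(R,\varphi)$. With $m=(q^2-1)_2$, they are distributed as follows.
\[
\begin{array}{c|c|c|l}
|R|&N_G(R)/R&\text{classes}&\\ \hline
8&\GL_3(2)&1&\\
m^2/2&\fS_3&1&\\
m^2=|G|_2&1&1&\\
32&C_3^2\rtimes C_2&4&\text{if }m=8\\
32&\fS_3\times\fS_3&2&\text{if }m>8\\
4m&\fS_3&2&\text{if }m>8
\end{array}
\]
\item If $\ell=3$ and $D$ is non-abelian, then each $B$-weight
$(R,\varphi)$ is of one of three kinds.
\begin{enumerate}[\rm(a)]
\item Its class in $\cW(B)$ is determined by the isomorphism types of $R$
and $\Out_G(R)$.
\item $R\cong3^{1+2}_+$, $\varphi$ is trivial on $C_G(R)$, and
$\Out_G(R)$ has order $16$ or $48$. Among the first components of
$B$-weights, the class of $R$ is determined by its isomorphism type and
this order.
\item $R$ is a Sylow $3$-subgroup of $G$, $|R|\geqslant81$, $|Z(R)|=3$,
$|C_G(R)|$ is odd, and $\Out_G(R)\cong C_2^2$.
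\end{enumerate}
\end{enumerate}
\end{thm}

\section{Action of Automorphisms}

Inner automorphisms act trivially on $\IBr(B)$ and $\cW(B)$, so we modify
automorphisms by inner ones whenever convenient.

\subsection{Action on the Brauer Characters}

Since $Z(\bG)=1$, the group $C_{\bG^*}(s)$ is connected. Lusztig's Jordan
decomposition matches $\cE(G,s)$ with the unipotent characters of
$C_{\bG^*}(s)^F$. It multiplies all degrees by the same factor, and it
preserves multiplicities in Deligne--Lusztig characters up to sign
\cite[13.23, 13.24]{DiM}. In type $A$ all unipotent characters are
\emph{uniform}, that is, linear combinations of Deligne--Lusztig
characters \cite[15.8]{DiM}. Hence, by (C), every non-unipotent
irreducible character of $G$ is uniform.

\begin{lem}\label{lem:span}
If $B$ belongs to $s$, then $\CC\IBr(B)$ is spanned by the $\chi^\circ$
with $\chi\in\Irr(B)\cap\cE(G,s)$.
\end{lem}

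\begin{proof}
Let $\psi\in\Irr(G)$. Either $\psi$ is unipotent, and then it lies in
$\cE(G,\ell')$, or $\psi$ is uniform. The character formula
\cite[Thm.~4.2]{DL} gives
$R_\bT(\theta)^\circ=R_\bT(\theta_{\ell'})^\circ$. So in both cases
$\psi^\circ$ is a combination of the $\chi^\circ$ with
$\chi\in\cE(G,\ell')$. These therefore span $\CC\IBr(G)$. Now project
onto $B$.
\end{proof}

\begin{lem}\label{lem:series}
Let $s\in\bG^{*F}$ be semisimple with $s^2=1$. Standard automorphisms act
trivially on $\cE(G,s)$. Exceptional ones induce a transposition
$(\chi_s\ \chi_s')$, where $\chi_s(1)$ divides $q(q^4+q^2+1)$ and
$\chi_s^\circ\ne\chi_s'^{\,\circ}$.
\end{lem}

\begin{proof}
The series is $\Aut(G)$-stable, because the class of $s$ is determined by
its order. If $s=1$, we use Lusztig's result \cite[Thm.~4.5.11]{GM}: all
automorphisms fix all unipotent characters of $G$, except that
exceptional ones may interchange $\phi_{1,3}'$ and $\phi_{1,3}''$. These
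have degree $q(q^4+q^2+1)/3$.

Let $s$ be an involution. The degrees in $\cE(G,s)$ are in the ratio
$1:q:q^e:q^{e+1}$, which settles the case $e=3$. For $e=1$, the Weyl
group of $C_{\bG^*}(s)$ is $\{\pm1,\pm r\}$ for a reflection $r$. Its
four elements lie in four different classes of $D_{12}$. So
$\CC\cE(G,s)$ has a basis of four Deligne--Lusztig characters attached to
non-conjugate tori. By Lemma~\ref{lem:auto}, standard automorphisms fix
this basis and exceptional ones act on it as a transposition. The two
characters of equal degree in $\cE(G,s)$ have degree $q(q^4+q^2+1)$.

Now let $a$ be exceptional, with $s$ of order $1$ or $2$. We have seen
that $(a-1)\CC\cE(G,s)$ has dimension at most one. It contains the
difference of the two Deligne--Lusztig characters in the series whose
tori are labelled by reflections. On unipotent elements, this is the
difference of the Green functions of two non-conjugate tori, which is
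non-zero by orthogonality \cite[Thm.~6.9]{DL}. So $a$ induces a
transposition $(\chi_s\ \chi_s')$, and $\chi_s-\chi_s'$ is non-zero on
some unipotent, hence $\ell$-regular, element.
\end{proof}

\begin{prop}\label{prop:brauer}
Let $B$ belong to $s$ and let $a\in\Aut(G)_B$. If $a$ is exceptional,
$s^2=1$ and $\chi_s\in\Irr(B)$, then $a$ acts on $\IBr(B)$ as a
transposition. Otherwise it acts trivially.
\end{prop}

\begin{proof}
The set $\Irr(B)\cap\cE(G,s)=\Irr(B)\cap\cE(G,\ell')$ is $a$-stable. If
$s^2\ne1$, then by (C) the degrees in $\cE(G,s)$ are proportional to one
of the lists
\[
(1),\qquad(1,q),\qquad(1,q^e),\qquad(1,q^2\pm q,q^3).
\]
They are distinct, so $a$ fixes this set pointwise. If $s^2=1$,
Lemma~\ref{lem:series} applies. By Lemma~\ref{lem:span}, the space
$(a-1)\CC\IBr(B)$ is therefore spanned by
$\chi_s^\circ-\chi_s'^{\,\circ}\ne0$ in the first case of the statement,
and is zero otherwise.
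\end{proof}

\subsection{Action on the Weights}

\subsubsection{Blocks of Abelian Defect}

The first lemma does not involve $\ell$.

\begin{lem}\label{lem:torus}
Let $T=\bT^F$ be a non-cyclic maximal torus, $N=N_G(\bT)$ and
$\theta\in\Irr(T)$. Let $a$ be an automorphism stabilizing $\bT$ and
$\theta$. If $a$ is exceptional and $\theta^2=1$, then $a$ acts on
$\Irr(N\mid\theta)$ as a transposition. Otherwise it acts trivially.
\end{lem}

\begin{proof}
Let $Y$ be the cocharacter group of $\bT$. Via $T\cong Y/(F-1)Y$ we view
$\theta$ as a character of $Y$, of order prime to $p$. Let
$\Sigma_\theta$ be the set of roots $\alpha$ with
$\theta(\alpha^\vee)=1$. It is stable under $F$ and $a$. As $Z(\bG)$ is
connected, the stabilizer of $\theta$ in $W$ is the reflection group
$W(\Sigma_\theta)$ \cite[Thm.~5.13]{DL}. Thus
\[
E:=N_\theta/T=W(\Sigma_\theta)^F .
\]

\emph{An invariant extension.} Suppose that $\Sigma_\theta$ is a closed
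subsystem. Then $\bT$ and the root subgroups for $\Sigma_\theta$ generate
a connected reductive group $\bM$, stable under $F$ and $a$, with
$N_\theta\leqslant\bM^F$. Since $\theta$ kills the coroots of $\bM$, it
extends to a linear character of $\bM^F$ that is trivial on unipotent
elements \cite[Prop.~5.11]{DL}. This extension is unique, because $T$ and
the unipotent elements generate $\bM^F$. Its restriction to $N_\theta$ is
therefore $a$-invariant.

The dual of $\Sigma_\theta$ is always closed. So the only other
possibility is that $G=G_2(q)$ and $\Sigma_\theta$ is the set of short
roots. Their coroots span a sublattice of index $3$, so $\theta$ has
order $3$, and $E\cong\fS_3$. As $\fS_3$ has cyclic Sylow subgroups,
$\theta$ extends to $N_\theta$ \cite[11.22, 11.31]{Is}. Its two linear
extensions differ by the sign character, so exactly one has odd order.
That one is $a$-invariant.

By Lemma~\ref{lem:clifford}, it remains to find the action of $a$ on
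$\Irr(E)$.

\emph{The action on $E$.} In case (T2), $a$ is standard, so by
Lemma~\ref{lem:auto} it acts on $E$ as an element of $N_{W^F}(E)$. If
$\theta=1$, then $E=W^F$. If $\theta\ne1$, then $-1\notin E$, as $|T|$ is
odd. Since $-1$ is the only involution of $\SL_2(3)$, either $E=1$, or
$E\cong C_3$ has the abelian normalizer $C_6$. In each case $a$ acts
trivially on $\Irr(E)$.

In case (T1), $\tau$ preserves a positive system of $\Sigma_\theta$.
Hence $E=W(\Sigma_\theta)^\tau$ is a Coxeter group. Being a subgroup of
$D_{12}$, it is one of
\[
1,\quad C_2,\quad\fS_3,\quad C_2^2,\quad D_{12}.
\]
The first three have no outer automorphisms. The last two are
self-normalizing in $D_{12}$, so standard automorphisms act trivially on
$\Irr(E)$ by Lemma~\ref{lem:auto}.

Finally let $a$ be exceptional. Then $E$ is a reflection subgroup of
$W$, and it is $C_2^2$ or $D_{12}$ exactly when $-1\in E$, that is, when
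$\theta^2=1$. In this situation $E$ has two classes of reflections, and
$a$ swaps them. So $a$ interchanges two of the four linear characters of
$E$ and fixes the other two. It also fixes both characters of degree $2$
of $D_{12}$, since only one of them is faithful.
\end{proof}

Let $B$ have a non-cyclic abelian defect group $D=O_\ell(T)$. By (C) we
have $C_\bG^\circ(D)=\bT$. So $N_G(D)=N_G(\bT)=:N$, and every
automorphism stabilizing $D$ stabilizes $\bT$. By \S2.2 we may identify
$\cW(B)$ with a subset of $\Irr(N\mid\theta_B)$, where
$\theta_B\in\Irr(T)$ has $\ell'$-order and is unique up to
$N$-conjugacy. (We do not assume $C_G(D)=T$, which fails if $D$ is a
four-group.)

For $\ell\geqslant5$ we do have $C_G(D)=T$, and $N/D$ is an
$\ell'$-group. Then $B$ is determined by $\theta_B$, and
$\cW(B)=\Irr(N\mid\theta_B)$.

\begin{prop}\label{prop:abelian}
Let $B$ have non-cyclic abelian defect groups and let $a\in\Aut(G)_B$. If
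$a$ is exceptional, $\ell\geqslant5$ and $\theta_B^2=1$, then $a$ acts on
$\cW(B)$ as a transposition. Otherwise it acts trivially.
\end{prop}

\begin{proof}
We may assume that $a$ stabilizes $D$ and $\theta_B$, and apply
Lemma~\ref{lem:torus}. Only exceptional $a$ with $\ell<5$ needs a
comment. Then $p=3$ and $\ell=2$. Now $\theta_B$ has odd order, and
$\theta_B\ne1$ because $D_{12}$ has no character of $2$-defect zero.
Hence $\theta_B^2\ne1$.
\end{proof}

\subsubsection{The Case $\ell=2$}

\begin{prop}\label{prop:two}
Let $B$ be a $2$-block with non-abelian defect groups and let
$a\in\Aut(G)_B$. If $a$ is exceptional and $B=B_0$, then $a$ acts on
$\cW(B)$ as a transposition. Otherwise it acts trivially.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:an}(iii) we may assume $B=B_0$, and it suffices to
treat $F_p$ and $\Gamma$. Automorphisms preserve the rows of the table in
Theorem~\ref{thm:an}(iv), so they fix the weights in the first three
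rows. We locate the others in an involution centralizer.

Let $\alpha$ and $\beta$ be the short and long simple roots of the
relative root system of $G$, which has type $G_2$. The orthogonal roots
$3\alpha+\beta$ and $\alpha+\beta$ give commuting subgroups
$K_1\cong\SL_2(q)$ and $K_2\cong\SL_2(q^e)$ with a common centre
$\langle y\rangle$. Both are normal in $C=C_G(y)$, and
\[
C/\langle y\rangle\cong
\{(g_1,g_2)\in\PGL_2(q)\times\PGL_2(q^e)\mid
g_1\in\PSL_2(q)\Leftrightarrow g_2\in\PSL_2(q^e)\};
\]
see \cite[Table~4.5.1]{GLS}. The map $F_p$ normalizes each $K_i$ with
fixed points $\SL_2(p)$, and $\Gamma$ interchanges $K_1$ and $K_2$.

Inside these fixed points choose subgroups
$Q_i\rtimes\langle t_i\rangle\cong\SL_2(3)$, with $Q_i$ quaternion of
order $8$. If $\Gamma$ exists, take $Q_2=\Gamma(Q_1)$ and
$t_2=\Gamma(t_1)$. As $\Gamma^2=F_p$, it then swaps $Q_1$ with $Q_2$ and
$t_1$ with $t_2$. Let $S_i$ be a Sylow $2$-subgroup of $K_i$, so that
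$|S_i|=m$, and put
\[
R_0=Q_1Q_2,\qquad R_1=Q_1S_2,\qquad R_2=S_1Q_2 .
\]
Each $R_j$ has centre $\langle y\rangle$, so $N_G(R_j)\leqslant C$.

For odd $r$, a four-group in $\PSL_2(r)$ is self-centralizing in
$\PGL_2(r)$. Its normalizer there is $\fS_4$, and this lies in
$\PSL_2(r)$ if and only if $r\equiv\pm1\pmod 8$. In particular
$C_G(R_j)\leqslant R_j$, so every weight with first component $R_j$
belongs to $B_0$. Note also that $q^e\equiv q\pmod 8$.

Suppose $m=8$, that is, $q\equiv\pm3\pmod8$. Then
\[
N_G(R_0)/R_0\cong(\langle t_1\rangle\times\langle t_2\rangle)\rtimes C_2,
\]
with $C_2$ acting by inversion. The four characters of degree $2$ give
the four weights of the fourth row. They are distinguished by their
kernels
\[
\langle t_1\rangle,\quad\langle t_2\rangle,\quad
\langle t_1t_2\rangle,\quad\langle t_1t_2^{-1}\rangle .
\]
The map $F_p$ fixes all four, while $\Gamma$ swaps the first two and
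fixes the last two.

Suppose $m>8$. Then $N_G(R_0)/R_0\cong\fS_3\times\fS_3$ has a unique
character of defect zero. The resulting weight is fixed by $F_p$ and
$\Gamma$, and hence so is the other class in the fifth row.

The Sylow $2$-subgroups of $\PSL_2(q)$ and $\PSL_2(q^e)$ are now
self-normalizing. So $N_G(R_j)/R_j\cong\fS_3$ for $j=1,2$, and each of
$R_1$, $R_2$ carries exactly one weight. An element conjugating $R_1$ to
$R_2$ would lie in $C$ and normalize $K_1$. This is impossible, as
$|R_1\cap K_1|\ne|R_2\cap K_1|$. So these two weights make up the last
row. By Sylow's theorem in $K_1$ and $K_2$, the map $F_p$ fixes the
classes of $R_1$ and $R_2$, and $\Gamma$ interchanges them.
\end{proof}

\subsubsection{The Case $\ell=3$}

\begin{prop}\label{prop:three}
If $B$ is a $3$-block with non-abelian defect groups, then $\Aut(G)_B$
acts trivially on $\cW(B)$.
\end{prop}

\begin{proof}
Let $a\in\Aut(G)_B$, and let $(R,\varphi)$ be a $B$-weight. In case (a)
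of Theorem~\ref{thm:an}(v) there is nothing to prove. In the other two
cases we may assume that $a$ stabilizes $R$. It then acts on $\Out_G(R)$
as conjugation by an element of $N_{\Out(R)}(\Out_G(R))$.

In case (b) we have $\Out(R)\cong\GL_2(3)$, and the subgroups of order
$16$ or $48$ of this group are self-normalizing. So $a$ induces an inner
automorphism of $\Out_G(R)$ and fixes $\varphi$.

In case (c), $R$ has an abelian subgroup $A$ of index $3$, namely the
Sylow $3$-subgroup of a torus (T1) with $3\mid q\mp1$. A second one would
meet $A$ in a central subgroup of index $9$ in $R$, contrary to
$|R:Z(R)|\geqslant27$. So $A$ is characteristic.

For $x\in R\setminus A$, the homomorphism $u\mapsto[u,x]$ maps $A$ onto
$[R,R]$ with kernel $Z(R)$. Hence $R/[R,R]\cong C_3^2$. The group
$\Out(R)$ acts on this quotient by triangular matrices, and the kernel of
the action is a $3$-group. Thus the commutator subgroup of $\Out(R)$ is a
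$3$-group. Since $a$ normalizes the $2$-group $\Out_G(R)$, it must
centralize it.

Now $R$ is a defect group of $B$. By \S2.2 we may therefore assume that
$a$ also fixes a character $\theta$ of $K=RC_G(R)$ lying under $\varphi$.
As $|K|$ is odd and $N_G(R)/K$ is a $2$-group, $\theta$ has a unique
extension to $N_G(R)_\theta$ whose determinant has odd order
\cite[8.16]{Is}. This extension is $a$-invariant, and
Lemma~\ref{lem:clifford} shows that $a$ fixes $\varphi$.
\end{proof}

\subsection{Comparison of the Two Actions}

\begin{prop}\label{prop:main}
Let $B$ be an $\ell$-block of $G$ with non-cyclic defect groups, and let
$a\in\Aut(G)_B$. Then $a$ acts trivially on both $\IBr(B)$ and $\cW(B)$,
or as a transposition on both.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:an}(ii), Propositions~\ref{prop:abelian},
\ref{prop:two} and~\ref{prop:three} cover all cases on the side of the
weights. Together with Proposition~\ref{prop:brauer}, they show that a
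standard automorphism acts trivially on both sets.

Let $a$ be exceptional, so that $G=G_2(3^f)$ and $\ell\ne3$. We must
check that transpositions occur on the two sides for the same blocks. As
the Sylow $\ell$-subgroups are non-cyclic, $\ell$ divides $q^2-1$, and so
it does not divide $q(q^4+q^2+1)$. Hence, for each $\ell'$-element $s$
with $s^2=1$, the character $\chi_s$ has $\ell'$-degree and lies in a
block $B_s$ of maximal defect. By Proposition~\ref{prop:brauer}, the
blocks $B_s$ are the ones with a transposition on the Brauer side.

If $\ell=2$, then $s=1$. The Sylow $2$-subgroups are self-normalizing by
Theorem~\ref{thm:an}(iv), so $B_0$ is the only block of maximal defect.
Thus $B_s=B_0$, in agreement with Propositions~\ref{prop:abelian}
and~\ref{prop:two}.

Let $\ell\geqslant5$. Lusztig series are compatible with Brauer
correspondence \cite[Thm.~3.2]{BM}: a block $B'$ of maximal defect
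belongs to the element of $\bG^{*F}$ dual to $(\bT,\theta_{B'})$. So
$\theta_{B_s}$ has the same order as $s$. The group
$T\cong C_{q\mp1}\times C_{q\mp1}$ has three characters of order $2$, and
$W$ permutes them transitively. Hence the blocks $B_s$ are exactly the
blocks $B'$ of maximal defect with $\theta_{B'}^2=1$. This agrees with
Proposition~\ref{prop:abelian}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The iBAW condition holds for $\ell=p$ by \cite[Thm.~C]{Sp}, and for
blocks with cyclic defect groups by \cite{KS1,KS2}. Let $B$ be any other
block. The sets $\IBr(B)$ and $\cW(B)$ have the same size by
Theorem~\ref{thm:an}(i). By Proposition~\ref{prop:main}, a generator of
the cyclic group $\Aut(G)_B/\Inn(G)$ has the same cycle type on both. So
there is an $\Aut(G)_B$-equivariant bijection between them, as
Definition~\ref{def:ibaw} requires.
\end{proof}

\begin{thebibliography}{99}

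\bibitem{Al} J.~L. Alperin, Weights for finite groups,
\emph{Proc. Sympos. Pure Math.} 47, Part 1 (1987), 369--379.

\bibitem{AF} J.~L. Alperin and P. Fong, Weights for symmetric and general
linear groups, \emph{J. Algebra} 131 (1990), 2--22.

\bibitem{An1} J. An, Weights for the Chevalley groups $G_2(q)$,
\emph{Proc. London Math. Soc.} 69 (1994), 22--46.

\bibitem{An2} J. An, Weights for the Steinberg triality groups $\trial$,
\emph{Math. Z.} 218 (1995), 273--290.

\bibitem{AHL} J. An, G. Hiss and F. L\"ubeck, The inductive blockwise
Alperin weight condition for the Chevalley groups $F_4(q)$,
arXiv:2103.04597.

\bibitem{BM} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig dans
un groupe r\'eductif fini, \emph{J. reine angew. Math.} 395 (1989),
56--67.

\bibitem{CS} M. Cabanes and B. Sp\"ath, Equivariance and extendibility in
finite reductive groups with connected center, \emph{Math. Z.} 275
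(2013), 689--713.

\bibitem{Ch} B. Chang, The conjugate classes of Chevalley groups of type
$(G_2)$, \emph{J. Algebra} 9 (1968), 190--211.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive
groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{DeM} D.~I. Deriziotis and G.~O. Michler, Character table and
blocks of finite simple triality groups $\trial$,
\emph{Trans. Amer. Math. Soc.} 303 (1987), 39--70.

\bibitem{DiM} F. Digne and J. Michel, \emph{Representations of Finite
Groups of Lie Type}, Cambridge Univ. Press, 1991.

\bibitem{En} H. Enomoto, The conjugacy classes of Chevalley groups of
type $(G_2)$ over finite fields of characteristic 2 or 3,
\emph{J. Fac. Sci. Univ. Tokyo} 16 (1969), 497--512.

\bibitem{FMZ} Z. Feng, G. Malle and J. Zhang, Generic weights for finite
reductive groups, arXiv:2505.22064.

\bibitem{GH} M. Geck and G. Hiss, Basic sets of Brauer characters of
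finite groups of Lie type, \emph{J. reine angew. Math.} 418 (1991),
173--188.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite
Groups of Lie Type: A Guided Tour}, Cambridge Univ. Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The
Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc.,
1998.

\bibitem{HS3} G. Hiss and J. Shamash, 3-blocks and 3-modular characters
of $G_2(q)$, \emph{J. Algebra} 131 (1990), 371--387.

\bibitem{HS2} G. Hiss and J. Shamash, 2-blocks and 2-modular characters
of the Chevalley groups $G_2(q)$, \emph{Math. Comp.} 59 (1992), 645--672.

\bibitem{Is} I.~M. Isaacs, \emph{Character Theory of Finite Groups},
Academic Press, 1976.

\bibitem{KS1} S. Koshitani and B. Sp\"ath, The inductive Alperin--McKay
and blockwise Alperin weight conditions for blocks with cyclic defect
groups and odd primes, \emph{J. Group Theory} 19 (2016), 777--813.

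\bibitem{KS2} S. Koshitani and B. Sp\"ath, The inductive Alperin--McKay
condition for 2-blocks with cyclic defect groups, \emph{Arch. Math.} 106
(2016), 107--116.

\bibitem{Ma} G. Malle, On the inductive Alperin--McKay and Alperin weight
conjecture for groups with abelian Sylow subgroups, \emph{J. Algebra} 397
(2014), 190--208.

\bibitem{Na} G. Navarro, \emph{Characters and Blocks of Finite Groups},
Cambridge Univ. Press, 1998.

\bibitem{NT} G. Navarro and P.~H. Tiep, A reduction theorem for the
Alperin weight conjecture, \emph{Invent. Math.} 184 (2011), 529--565.

\bibitem{OAI} OpenAI, The blockwise Alperin weight conjecture, preprint,
September 2026, \texttt{github.com/openai/math}.

\bibitem{Diss} E. Schulte, Dissertation, TU Kaiserslautern, 2015.

\bibitem{Sch} E. Schulte, The inductive blockwise Alperin weight
condition for $G_2(q)$ and $\trial$, \emph{J. Algebra} 466 (2016),
314--369; arXiv:1603.05065.

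\bibitem{Sh} J. Shamash, Blocks and Brauer trees for groups of type
$G_2(q)$, \emph{Proc. Sympos. Pure Math.} 47, Part 2 (1987), 283--295.

\bibitem{Sp} B. Sp\"ath, A reduction theorem for the blockwise Alperin
weight conjecture, \emph{J. Group Theory} 16 (2013), 159--220.

\end{thebibliography}

\end{document}
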